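\documentclass[onecolumn,pre]{revtex4}
\usepackage{amsmath,amssymb}

\renewcommand{\v}{\mathbf{v}}
\renewcommand{\u}{\mathbf{u}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\DMZ}{D_\mathrm{MZ}}
\newcommand{\DKK}{D^\mathrm{KK}}
\newcommand{\ri}{\rho_\mathrm{i}}
\newcommand{\ro}{\rho_\mathrm{o}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mean}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title{Exact leading error of finite-memory approximations in deterministic
diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diffusion coefficients of periodic billiards are often estimated from the
statistics of a few successive jumps between cells, either by a persistent
random walk or by truncating the Green-Kubo series. For the square billiard
table of Gilbert and Sanders, whose cells communicate through gaps of width
$\delta$, we determine the leading error of these estimates as $\delta\to0$,
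for every memory length $n$. We prove that the relative error is
$E_n\delta+o(\delta)$, with the same coefficient for both methods, and express
$E_n$ as a convergent sum over the periodic orbits through the centers of the
gaps. The coefficient is strictly positive for single-step memory. For long
memory it alternates in sign and decays at an explicit exponential rate.
Adding the orbit sum to the persistent-walk estimate removes its leading error.
\end{abstract}

\maketitle

\section{Introduction}

A particle bouncing in a periodic array of convex obstacles obeys
deterministic laws, yet on large scales it diffuses, provided its free paths
are bounded \cite{BS81,CM06}. The diffusion coefficient $D$ is fixed by the
geometry of a single cell. It depends, however, on correlations over
arbitrarily many collisions, and in practice it has to be approximated.

Machta and Zwanzig \cite{MZ83} treated the passages between weakly connected
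cells as independent jumps. Klages and Dellago \cite{KD00} corrected this
picture for backscattering and collisionless flights. Klages and Korabel
\cite{KK02} then organized the corrections systematically, by keeping the
first $n$ terms of the Green-Kubo series of the jumps.

Gilbert and Sanders \cite{GS09} proposed to use instead the persistent random
walk with $n$ steps of memory, whose correlations can be summed to all orders.
They introduced a square table with pierced walls, on which memory effects are
strong, and found numerically that the walks with $n=1,2$ outperform the
corresponding truncations. The method was developed further in
\cite{GS10,GNS11} and compared with other schemes, for a one-dimensional map,
in \cite{KnK11}. For billiards these comparisons rest on simulations, which
leave open how large the error is and which trajectories cause it.

In this paper we answer both questions for the table of \cite{GS09}, when the
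gap width $\delta$ is small. For every $n$ we prove an asymptotic formula for
the error and compute its coefficient from periodic orbits. The error is of
first order in $\delta$ for $n=1$ and for all large $n$, and at this order the
persistent walk gains nothing over truncation. The formula also supplies a
correction, after which a single step of memory gives a relative error
$o(\delta)$.

Several ideas come from the theory of open systems. The influence of short
periodic orbits through a hole on the escape rate was studied by Bunimovich
and Dettmann \cite{BD07}, who expanded that rate in correlation functions, and
by Keller and Liverani \cite{KL09}. Lorentz gases with small holes were treated
rigorously in \cite{DWY10}. Canestrari \cite{Can26} recently proved linear
response for them by viewing the hole as a source of unstable curves, a device
we also use. The periodicity of the orbits that appear below is an instance of
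a classical mechanism in reversible dynamics \cite{LR98}.

\section{Billiard table on a square lattice}

Place disks of radius $\ro$ at the points of $\mathbb{Z}^2$ and disks of radius
$\ri$ at the centers of the unit cells. The lines $x\in\mathbb{Z}$ and
$y\in\mathbb{Z}$ are reflecting walls, except for a gap of width $\delta$ in
the middle of each cell edge. We assume
\begin{equation}
  \frac{\sqrt2}{4}<\ri<\frac12,\qquad \frac12<\ri+\ro<\frac1{\sqrt2}.
  \label{radii}
\end{equation}
The disks are then disjoint and $\ro<\ri$. The large disks block every line
that is not parallel to an axis, and the small ones block the remaining lines,
so the horizon is finite even without the walls. The values $\ri=0.36$,
$\ro=0.15$ of \cite{GS09} satisfy (\ref{radii}).

\subsection{Finite-memory approximations}

A tracer of unit speed starts in a gap, distributed according to the invariant
flux measure. Its gap crossings define a stationary sequence of unit jump
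vectors $\v_0,\v_1,\dots$, with mean waiting time
$\tau=\pi[1-\pi(\ri^2+\ro^2)]/(4\delta)$. As in \cite{GS09}, the diffusion
coefficient is defined by the Green-Kubo formula
\begin{equation}
  D=\DMZ\Big(1+2\sum_{k\ge1}\mean{\v_0\cdot\v_k}\Big),\qquad
  \DMZ=\frac1{4\tau}.
  \label{GK}
\end{equation}
The truncation $\DKK_n$ keeps the terms $k\le n$. The $n$-step memory
approximation $D_n$ is the value of the whole series for the stationary Markov
chain of order $n$ that has the same law of $(\v_0,\dots,\v_n)$ as the
billiard. The cases $n=1,2$ are the two approximations of \cite{GS09}.

The orbit that bounces between two neighboring large disks, crossing the
center of a gap at a right angle, will be called \emph{axial}. Its instability
per collision is
\begin{equation}
  \Lambda=e^{\chi}=\frac{1-\ri+\sqrt{1-2\ri}}{\ri},\qquad
  \cosh\chi=\frac{1-\ri}{\ri}.
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Assume (\ref{radii}).}

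\emph{(a) There are $C>0$ and $\vartheta<1$ such that, for all small $\delta$,}
\begin{equation}
  |\mean{\v_0\cdot\v_1}|\le C\delta\ln(1/\delta),\qquad
  |\mean{\v_0\cdot\v_k}|\le C\delta\vartheta^k\quad(k\ge2).
  \label{thma}
\end{equation}
\emph{In particular, (\ref{GK}) converges absolutely and
$D/\DMZ=1+O(\delta\ln(1/\delta))$.}

\emph{(b) For each fixed $n\ge1$, we have
$(D_n-\DKK_n)/\DMZ=O(\delta^2\ln^2\delta)$ and}
\begin{equation}
  \lim_{\delta\to0}\frac{D-D_n}{\delta\DMZ}
  =\lim_{\delta\to0}\frac{D-\DKK_n}{\delta\DMZ}
  =E_n\equiv2\sum_{k>n}\sum_\gamma w_k(\gamma).
  \label{thmb}
\end{equation}
\emph{Here $\gamma$ runs over the orbits joining gap centers, the weights are
given by (\ref{weight}) below, and the sum converges absolutely.}

\emph{(c) There is $\Lambda_1>\Lambda$ such that, as $n\to\infty$,}
\begin{equation}
  E_n=\frac{4(-1)^{n+1}}{(1+\Lambda)\sqrt{1-2\ri}}\,\Lambda^{-n}
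  +O(\Lambda_1^{-n}).
  \label{thmc}
\end{equation}

\emph{(d) The single-step coefficient satisfies}
\begin{equation}
  E_1\ge\frac{2}{\sqrt{1-2\ri}}\sum_{k\ge2}\frac{(-1)^k}{\sinh k\chi}>0.
  \label{thmd}
\end{equation}

\medskip
For the radii of \cite{GS09}, these formulas give $\Lambda\approx3.25$, a
prefactor of modulus about $1.78$ in (\ref{thmc}), and $E_1>0.55$. Part (a) and
the first statement of (b) are proved in Sec.~\ref{sec.corr}, and the rest in
Sec.~\ref{sec.orbits}.

\subsection{Unfolding}

Fold the plane onto one cell by reflections in the walls. A trajectory of the
table then becomes a trajectory of the closed cell, and so does a trajectory of
the Lorentz gas obtained by removing the walls. We may therefore work with this
wall-free gas on the torus $\mathbb{R}^2/(2\mathbb{Z})^2$, regarding the gaps as
transparent segments. Its collision map $T$ and invariant probability measure
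$\mu$ do not depend on $\delta$.

The disks are symmetric under the point reflection in any gap center. By
reversibility, so is every trajectory through that center. A collision-free
segment joining two centers would thus extend to a collision-free line, which
does not exist. By compactness, a flight crosses at most one gap when $\delta$
is small.

To a collision point $q$ we attach the label $\u(q)$ of the flight ending
there. It is $+\e_x$ or $-\e_x$ if the flight crosses a gap on a vertical line
of odd or even abscissa, respectively. The labels $\pm\e_y$ are defined in the
same way, and $\u=0$ if no gap is crossed. Flights with a nonzero label are
called \emph{hits}. The set $H=\{\u\ne0\}$ has measure proportional to $\delta$,
and $\PP=\mu(\,\cdot\,|H)$ is the image of the flux measure. Flight $m$ is the
one ending at $T^mq$.

Let $\u_0,\u_1,\dots$ be the successive nonzero labels. Each jump reverses the
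orientation of the folded cell along the axis of that jump, so
\begin{equation}
  \v_k=(-1)^{\nu_k}\u_k,\qquad \nu_k=\#\{0\le i<k:\u_i\parallel\u_k\}.
  \label{unfold}
\end{equation}
We shall use two symmetries of $T$ and $\mu$. The rotation by $\pi/2$ about a
cell center permutes the four nonzero labels cyclically. The reflection
$x\mapsto1-x$ exchanges $\pm\e_x$ and fixes $\pm\e_y$.

\section{Correlations between jumps}
\label{sec.corr}

Below, $C$ and $\theta<1$ denote constants that do not depend on $\delta$. We
rely on three known properties of dispersing billiards with finite horizon.

(F1) \emph{Growth lemma} \cite[Secs.~5.10 and 7.4]{CM06}. A standard family
$\G$ is a mixture of measures with regular densities on homogeneous unstable
curves of bounded curvature. These curves are increasing in the collision
coordinates $(r,\varphi)$, and the density on each is within a fixed factor of
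the ratio of its mass to its length. Let $Z(\G)$ be the mixture of these
ratios, and $|\G|$ the total mass. Then $T^m\G$ is a standard family and
$Z(T^m\G)\le C[\theta^mZ(\G)+|\G|]$.

(F2) \emph{Spectral gap} \cite{DZ11,DZ14}. There is a Banach space of
distributions, containing $\mu$, on which the total mass is continuous and
$\|T_*^m\nu\|\le C\theta^m\|\nu\|$ whenever $\nu$ has zero mass. Let $\psi$ be
constant on boundedly many simply connected pieces. Suppose that every stable
curve meets each piece in boundedly many arcs, and meets the
$\epsilon$-neighborhood of its boundary in length $O(\epsilon)$. Then
multiplication by $\psi$ has norm at most $C\sup|\psi|$, where $C$ depends only
on these bounds \cite[Lemma~5.3]{DZ14}.

(F3) \emph{Pair correlations} \cite{St10}. Let $|F|,|G|\le1$. If $F$ is
$\kappa$-Lipschitz along homogeneous unstable manifolds and $G$ is
$\kappa$-Lipschitz along homogeneous stable ones, then
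$|\mu(F\cdot G\circ T^m)-\mu(F)\mu(G)|\le C(1+\kappa)\theta^m$.

The discontinuities of $\u$ are the arrival points of rays that are tangent to
a disk or pass through an endpoint of a gap. They form boundedly many
increasing curves, which are uniformly transverse to stable curves. Hence (F2)
applies to functions of $\u$, uniformly in $\delta$.

\subsection{Repeated crossings}

The measure $\PP$ is dominated by a standard family with $|\G|,Z(\G)\le C$.
Indeed, it is an average of fans of rays issuing from the points of the gaps.
The gaps stay at a positive distance from the disks, so each fan arrives on
boundedly many increasing curves of bounded slope and curvature, with density
at most $C\cos\varphi$. The $k$th homogeneity strip, where $\cos\varphi$ is of
order $k^{-2}$, contributes $O(k^{-2})$ to $Z$.

Next, let $s$ be the signed distance from a gap center to the ray leaving the
point $(r,\varphi)$ of a disk of radius $\rho$. If the center lies at distance
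$t$ ahead, then $\partial s/\partial\varphi=-t$ and
$\partial s/\partial r=-t/\rho-\cos\varphi$. Since $t$ is bounded below, an
unstable curve meets $T^{-1}H$ in total length $O(\delta)$. It does so in
boundedly many arcs, because $T^{-1}H$ is delimited by boundedly many
decreasing curves.

The restriction of a standard family $\G$ to $T^{-1}H$ therefore has mass at
most $C\delta Z(\G)$, and its $Z$ is at most $CZ(\G)$. By (F1), a restriction
followed by $m$ iterations multiplies $Z$ by at most $C(\theta^m+\delta)$.
Starting from $\PP$ and repeating this step, we get, for $m_i\ge1$,
\begin{equation}
  \PP(\text{hits on flights }m_1,\ m_1+m_2,\ \dots,\ m_1+\dots+m_l)
  \le C^l\delta\prod_{i=2}^l(\theta^{m_i}+\delta).
  \label{multi}
\end{equation}

When $l=2$, time reversal exchanges $m_1$ and $m_2$, so the larger of the two
may be used on the right. Let $P_{m,k}$ be the probability that the $k$th hit
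after the initial one occurs on flight $m$. Summing over the position of an
intermediate hit gives
\begin{equation}
  P_{m,1}\le C\delta,\qquad
  P_{m,k}\le C\delta\,m\,(\theta^{m/2}+\delta)\quad(k\ge2).
  \label{short}
\end{equation}

Now let $N_m$ be the number of hits on flights $1,\dots,m-1$. Expand
$R^{N_m}=\sum_l(R-1)^l\binom{N_m}{l}$, apply (\ref{multi}), and insert the
factor $e^{\delta(m-m_1-\dots-m_l)}\ge1$. This yields
\begin{equation}
  \mean{R^{N_m}}\le e^{\delta m}\sum_{l\ge0}
  \Big[C(R-1)\sum_{j\ge1}(\theta^j+\delta)e^{-\delta j}\Big]^l
  \le2e^{\delta m}
  \label{moment}
\end{equation}
for some $R>1$ independent of $\delta$, because the sum over $j$ is at most
$1/(1-\theta)$.

\subsection{Long times}

Write $\mean{\v_0\cdot\v_k}=\sum_{m\ge k}J_{m,k}$, where $J_{m,k}$ is the
contribution of the trajectories whose $k$th hit is on flight $m$. Clearly
$|J_{m,k}|\le P_{m,k}$. For large $m$ we need to exploit cancellations.

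Fix a complex number $z$ with $|z|=1$, and put $f=\u\cdot\e_x$. Let $\psi$ equal
$-z-1$ on the labels $\pm\e_x$, $z-1$ on the labels $\pm\e_y$, and $0$ outside
$H$. By (\ref{unfold}) and the rotation symmetry,
\begin{equation}
  \sum_kJ_{m,k}z^k=-\frac{2z}{\mu(H)}\,p(1),\qquad
  p(t)=\int f\,\prod_{j=1}^{m-1}(1+t\,\psi\circ T^j)\;f\circ T^m\,d\mu.
  \label{gen}
\end{equation}
We bound the polynomial $p$ in two regions and interpolate.

Expand the product in (\ref{gen}). A term of degree $l$ is obtained from $f\mu$
by alternately applying a power of $T_*$ and multiplying by $\psi$, and finally
integrating $f$. The powers add up to $m$. Under $x\mapsto1-x$, the function
$f$ is odd and $\psi$ is even, so every intermediate measure is odd and has
zero mass. By (F2), the term is at most $C^{l+1}|t|^l\theta^m$. Hence
\begin{equation}
  |p(t)|\le C\theta^m(1+C|t|)^m\le C\theta^{m/2}\qquad(|t|\le t_0)
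\end{equation}
for a small fixed $t_0>0$.

For $t\in[0,1]$ we have $|1+t\psi|\le1$, by convexity of the unit disk. On the
complex neighborhood $U$ of $[0,1]$ of radius $(R-1)/2$, it follows that
$|1+t\psi|\le R$. There (\ref{moment}) gives $|p(t)|\le2e^{\delta m}$.

Decrease $t_0$, if necessary, so that the disk $|t|\le t_0$ lies inside $U$ and
does not contain $1$. The two-constants theorem \cite{Ra95}, applied to the
rest of $U$, gives
$|p(1)|\le(C\theta^{m/2})^{\alpha}(2e^{\delta m})^{1-\alpha}$. The harmonic
measure $\alpha\in(0,1)$ is independent of $m$, $z$ and $\delta$. For small
$\delta$ the bound is at most $C\theta_1^m$, with a fixed $\theta_1<1$.
Cauchy's estimate in $z$ now yields
\begin{equation}
  |J_{m,k}|\le C\delta^{-1}\theta_1^m.
  \label{long}
\end{equation}

Define $K$ by $\theta_1^{K/4}=\delta$, so that $K=O(\ln(1/\delta))$. For $m>K$,
(\ref{long}) is at most $C\delta\theta_1^{m/2}$. For $m\le K$, use
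(\ref{short}) together with $\delta\le\theta_1^{m/4}$. We obtain a
$\vartheta<1$ such that
\begin{equation}
  |J_{m,k}|\le C\delta\vartheta^m\qquad(k\ge2),
  \label{dom}
\end{equation}
while $\sum_m|J_{m,1}|\le C\delta K$. Summing (\ref{dom}) over $m\ge k$ proves
part (a).

\subsection{Persistence versus truncation}

We first show that, for fixed $n$, every value of $(\u_0,\dots,\u_n)$ has
probability $4^{-n-1}+O(\eta)$, where $\eta=\delta\ln(1/\delta)$. Constants may
depend on $n$ in this subsection. By stationarity and induction, it suffices to
prove
\begin{equation}
  \mean{F\,\big(1_{\{\u_1=\e\}}-\tfrac14\big)}=O(\eta)
  \label{block}
\end{equation}
for each nonzero label $\e$ and each function $F$ of $\u_{-n+1},\dots,\u_0$ with
$|F|\le1$.

Take $L=\lceil\delta^{-2}\rceil$ and $K'=\lceil A\ln(1/\delta)\rceil$, with $A$
a large constant. Set $F$ to zero outside $H$, and also when the last $n$ hits
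do not all occur among the last $L$ flights. Let $G=1_{\{\u'=\e\}}-1/4$, where
$\u'$ is the first nonzero label on flights $0,\dots,L$, and let $G=0$ if there
is none. The rotation symmetry gives $\mu(G)=0$.

The mean number of flights between hits is $1/\mu(H)$, so the truncations at
$L$ have $\PP$-probability $O(1/(\delta L))=O(\delta)$. By (\ref{multi}), a hit
on one of the flights $1,\dots,K'-1$ has probability $O(\eta)$. Thus the left
side of (\ref{block}) equals $\mu(F\cdot G\circ T^{K'})/\mu(H)+O(\eta)$.

Replace the indicators of the five labels by a partition of unity that is
$O(\delta^{-4})$-Lipschitz and differs from them only within $\delta^4$ of
their discontinuities. Extend $F$ and $G$ multilinearly. This changes them by
$O(L\delta^4)=O(\delta^2)$ in $L^1(\mu)$. Unstable manifolds contract
exponentially backward in time and stable manifolds forward, so the new
functions satisfy (F3) with $\kappa=O(\delta^{-4})$. Hence
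$\mu(F\cdot G\circ T^{K'})=O(\delta^2+\delta^{-4}\theta^{K'})=O(\delta^2)$ for
large $A$, which proves (\ref{block}).

Equation (\ref{unfold}) is a bijection between words, so all transition
probabilities of the $n$-step walk are $1/4+O(\eta)$. Let $Q$ be its transition
matrix on words of length $n$, and let $\mathbf{h}=O(\eta)$ be the mean of the
next jump given the current word. Every row of $Q^n$ is within $O(\eta)$ of the
uniform distribution, so $Q^n$ contracts oscillations by a factor $C\eta$.
Since $\v_0$ has mean zero, the correlation of the walk at lag $k$ satisfies
\begin{equation}
  \big|\mean{\v_0\cdot Q^{k-1}\mathbf{h}}\big|
  \le C\eta\,(C\eta)^{\lfloor(k-1)/n\rfloor}.
\end{equation}
The lags $k>n$ therefore contribute $O(\eta^2)$ in total, while the lags
$k\le n$ agree with those of the billiard. This proves the first statement of
(b).

\section{Orbits through the gap centers}
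\label{sec.orbits}

\subsection{Orbit expansion}

By symmetry, we may assume that the tracer starts in a fixed vertical gap, with
center $g_0$, and moves to the right. A \emph{connection} $\gamma$ is a
trajectory of the wall-free gas that leaves $g_0$ in this sense and ends at a
gap center. Tangencies with disks are allowed and are not counted as
collisions. The centers met along $\gamma$ are $g_0,g_1,\dots,g_j$, and $j$ is
its \emph{order}. In a dispersing billiard, a trajectory between two given
points is determined by its sequence of disks. Only finitely many connections
thus have a given number of collisions.

Let $\xi$ and $\omega$ be the transverse and angular deviations of a nearby
trajectory, with their signs reversed at each collision. To first order, a
flight of length $t$ and a collision at angle $\varphi$ with a disk of radius
$\rho$ act on $(\xi,\omega)$ by
\begin{equation}
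  \begin{pmatrix}1&t\\0&1\end{pmatrix}\quad\text{and}\quad
  \begin{pmatrix}1&0\\ \beta&1\end{pmatrix},\qquad
  \beta=\frac{2}{\rho\cos\varphi}.
  \label{mat}
\end{equation}
Denote by $M(\gamma)$ the product of these matrices along $\gamma$. Let $\xi_i$
be the displacement at $g_i$, and $b_i$ the cosine of the angle between
$\gamma$ and the normal to that gap. We say that the linearized trajectory
\emph{hits at $i$} if $|\xi_i|<b_i/2$.

Let $\Omega_k(\gamma)$ be the set of initial values $(\xi,\omega)$ for which
the linearized trajectory hits at $0$, at $j$, and at exactly $k-1$ places in
between, and passes on the free side of every disk tangent to $\gamma$. This
set is a finite union of polygons. On it, the labels of the hits determine
$\v_0\cdot\v_k$ through (\ref{unfold}). We define
\begin{equation}
  w_k(\gamma)=\frac12\iint_{\Omega_k(\gamma)}\v_0\cdot\v_k\,d\xi\,d\omega.
  \label{weight}
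\end{equation}
The conditions at $0$ and $j$ alone give $|w_k(\gamma)|\le1/[2M_{12}(\gamma)]$.
We claim that
\begin{equation}
  \lim_{\delta\to0}\frac{J_{m,k}}{\delta}
  =\sum_{\gamma\text{ with }m\text{ collisions}}w_k(\gamma).
  \label{limit}
\end{equation}

As $\delta\to0$, the trajectories counted by $J_{m,k}$ accumulate on finitely
many paths between centers. Suppose that one of their $m$ collisions becomes
tangential in the limit. Then $M_{12}\to\infty$ uniformly near that path, by
(\ref{mat}). Rays that start at one point and have the same sequence of disks
do not meet on their last flight, and they spread at the rate $M_{12}$. Those
that reach the final gap thus fill an angle $O(\delta/\inf M_{12})$ and have
probability $o(\delta)$. A path running along a wall also contributes
$o(\delta)$, because the flux density vanishes there.

Near any other path $\gamma$, the motion with the given sequence of disks is
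smooth. Rescale $(\xi,\omega)$ by $\delta$. The conditions for crossing a gap
or clearing a tangent disk then converge to the linear inequalities that define
$\Omega_k(\gamma)$. The rescaled sets stay bounded, since $M_{12}\ne0$. The
normalized flux measure $\cos\varphi\,dy\,d\varphi/(2\delta)$ becomes
$[1+o(1)](\delta/2)\,d\xi\,d\omega$. Dominated convergence gives (\ref{limit}).

The same argument applies to $P_{m,k}$, with $\v_0\cdot\v_k$ replaced by $1$.
Combined with (\ref{short}), it gives
\begin{equation}
  \sum_{\gamma\text{ with }m\text{ collisions}}|\Omega_k(\gamma)|
  \le Cm\theta^{m/2}\qquad(k\ge2),
  \label{abs}
\end{equation}
where $|\Omega_k|$ is the area. Since $k\le m$, the series in (\ref{thmb})
converges absolutely. The bound (\ref{dom}) allows us to sum (\ref{limit}) over
$m$ and over $k>n$. This gives the limit for $\DKK_n$ in (\ref{thmb}), and the
limit for $D_n$ follows from the first statement of (b).

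\subsection{Multi-step memory approximation}

Call a connection \emph{primitive} if its order is one. By the point symmetry
about $g_1$, a primitive connection $\gamma$ continues as its own mirror image
traversed backward, and then repeats periodically. Every connection is thus a
repetition $\gamma^j$ of a primitive one, with $g_i=g_0+i(g_1-g_0)$ and
$b_{i+2}=b_i$. This is why a trajectory that returns quickly to a gap once can
go on doing so, and why correlations of order $\delta$ survive at every lag.

The matrices of successive segments are alternately $M=M(\gamma)$ and $M$ with
its diagonal entries exchanged. Hence
\begin{equation}
  \xi_{i-1}+\xi_{i+1}=
  \begin{cases}2M_{11}\,\xi_i,& i\text{ even},\\
  2M_{22}\,\xi_i,& i\text{ odd}.\end{cases}
  \label{rec}
\end{equation}
Both diagonal entries exceed one, so $|\xi_i|$ is a convex function of $i$.
Solving (\ref{rec}) with $\xi_0=0$ shows that $M_{12}(\gamma^j)$ is comparable
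to $\sinh j\chi_\gamma$, where $\cosh^2\chi_\gamma=M_{11}M_{22}$.

Let $a=1/2-\ri$ be the distance from a gap center to the nearest disk. For the
axial connection $\gamma_0$, Eq.~(\ref{mat}) gives
$M_{11}=M_{22}=1+2a/\ri=\cosh\chi$ and $M_{12}=a/\ri$. All its $b_i$ equal one.
By convexity, hits at $0$ and $j$ then force hits at all places in between. So
$\gamma_0^j$ contributes only to $k=j$, with $\v_0\cdot\v_k=(-1)^k$. Using
$\sinh\chi=\sqrt{2a}/\ri$, we find
\begin{equation}
  w_k(\gamma_0^k)=\frac{(-1)^k\sinh\chi}{2M_{12}\sinh k\chi}
  =\frac{(-1)^k}{\sqrt{1-2\ri}\,\sinh k\chi}.
  \label{axial}
\end{equation}

Every other primitive connection is more unstable. Let $t$ and $t'$ be the
lengths of its first and last flights, and $\beta_\mathrm{tot}$ the sum of the
$\beta$'s of its collisions. The matrices (\ref{mat}) dominate the identity
entry by entry. Dropping the intermediate flights therefore gives
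\begin{equation}
  M_{11}M_{22}\ge(1+\beta_\mathrm{tot}t)(1+\beta_\mathrm{tot}t')
  \ge(1+2a/\ri)^2.
\end{equation}
Equality requires a single collision and $t=t'=a$, that is, $\gamma=\gamma_0$.

Only repetitions with $j\ge k$ contribute to $w_k$. Primitive connections with
more than $m_*$ collisions thus give terms with $m>km_*$ collisions. By
(\ref{abs}), their total is $O(\Lambda^{-2k})$ if $m_*$ is large. The remaining
non-axial primitive connections are finite in number, and each contributes
$O(e^{-k\chi_\gamma})$ with $\chi_\gamma>\chi$. Hence, for some
$\Lambda_1>\Lambda$,
\begin{equation}
  \sum_\gamma w_k(\gamma)=\frac{2(-1)^k}{\sqrt{1-2\ri}}\,\Lambda^{-k}
  +O(\Lambda_1^{-k}).
\end{equation}
Summing over $k>n$ proves part (c).

\subsection{Single-step memory approximation}

The right side of (\ref{thmd}) is the contribution (\ref{axial}) of the axial
orbit. It is positive, being an alternating series with decreasing terms. It
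remains to show that the other orbits contribute a nonnegative amount to $E_1$.

A primitive connection and its repetitions contribute
$\iint\Psi\,d\xi\,d\omega$, taken over the linearized trajectories that hit at
$0$. Here $\Psi=\sum_{k\ge2}\v_0\cdot\v_k$ runs over the later hits, up to the
first tangent disk that is not cleared. There are three cases.

First, let $g_1$ lie on a horizontal wall. By convexity, the hits on vertical
walls occur at consecutive even places. Their labels alternate, because
$2(g_1-g_0)$ has odd components. By (\ref{unfold}) the corresponding jumps are
all equal, so $\Psi\ge0$.

Second, let $g_1$ lie on a vertical wall at an even horizontal distance from
$g_0$. All labels are then equal and $\v_k=(-1)^k\v_0$, so $\Psi$ is $0$ or $1$.

Third, let this distance be odd. The even and odd places then carry opposite
labels, $X$ and $Y$. Successive hits give equal jumps if their labels differ,
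and opposite jumps otherwise. Thus $\Psi\ge0$ unless some place is missed
between two hits, which by convexity cannot happen if $b_0=b_1$.

We also have $\Psi\ge0$ if $\gamma$ is tangent to a disk. The mirror images of
that disk on successive segments lie on alternating sides of the orbit, with an
even number of collisions in between, so clearing them requires alternating
signs of $\xi$. By (\ref{mat}), $\xi$ changes sign at most once. Only the places
$0,1,2$ can then be reached, and $\Psi$ is $0$ or $1$.

In the remaining case, pair $\gamma$ with the connection that starts at $g_1$,
moved to $g_0$ by a symmetry. Up to mirror images this pairing is an
involution, and we may assume $b_1<b_0$. The measure $d\xi\,d\omega$ is
invariant, so the pair contributes the integral of
$\Phi=\sum_{i'-i\ge2}\v_i\cdot\v_{i'}$ over all doubly infinite linearized
trajectories, modulo the shift by two places. The sum defining $\Phi$ runs over
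pairs of hits.

Let $I$ count the occurrences of hits $XYX$ at three consecutive places. Let
$I'$ count the occurrences of $X{\circ}XY$ and $YX{\circ}X$ at four consecutive
places, where $\circ$ is a miss. We claim that
\begin{equation}
  \Phi\ge I-2I'.
  \label{cluster}
\end{equation}
If $Y$ is never hit, the jumps alternate and $\Phi\ge0=I$. Otherwise, by
convexity, the hits consist of a core of $N$ alternating labels at consecutive
places, flanked by $s$ and $s'$ further $X$'s. Let $\sigma\le I'$ be the number
of odd integers among $s,s'$. The jumps add up to a vector of length
$N-\sigma$, and the products of adjacent jumps add up to $N-1-s-s'$. Therefore
\begin{equation}
  2\Phi=(N-\sigma)^2-3N+2+s+s'.
\end{equation}
Since $s+s'\ge\sigma$ and $2I\le N-1$, we get
$2(\Phi-I+2\sigma)\ge(N-\sigma-2)^2+\sigma-1\ge-1$. The left side is an even
integer, so (\ref{cluster}) follows.

We integrate (\ref{cluster}) using $d\xi\,d\omega=d\xi_0\,d\xi_1/M_{12}$ and
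(\ref{rec}). If $M_{22}b_1\ge b_0$, no odd place can be missed between two even
hits, so $I'=0$ and we are done. Otherwise $\xi_2=2M_{22}\xi_1-\xi_0$ gives
\begin{equation}
  \int I=\frac1{M_{12}}\int_{-b_1/2}^{b_1/2}(b_0-2M_{22}|\xi_1|)\,d\xi_1
  \ge\frac{b_0b_1}{2M_{12}}.
\end{equation}
Each pattern counted by $I'$ requires two hits three places apart. As
$\xi_3=(4M_{11}M_{22}-1)\xi_1-2M_{11}\xi_0$, and the two patterns are mirror
images, we have
\begin{equation}
  \int I'\le\frac{2b_0b_1}{M_{12}(4M_{11}M_{22}-1)}.
\end{equation}
Thus $\int\Phi\ge0$ as soon as $M_{11}M_{22}\ge9/4$. Now $M_{12}$ is at least
the length of $\gamma$, which is at least $1$ in the present case, and
$M_{21}\ge2/\ri>4$. Hence $M_{11}M_{22}=1+M_{12}M_{21}>5$. This completes the
proof of part (d) and of the theorem.

\section{Conclusions}

On the square table with small gaps, the error of a finite-memory approximation
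is governed by the periodic orbits through the gap centers. They produce
correlations of order $\delta$ at arbitrarily long lags, whereas a walk with
$n$ steps of memory generates only terms of order $\delta^2$, up to logarithms,
beyond lag $n$. The advantage of persistent walks over truncation seen in
\cite{GS09} is therefore not a first-order effect. For small gaps the
single-step approximation underestimates $D$. For each large $n$ and
sufficiently small $\delta$, the approximations $D_n$ and $D_{n+1}$ lie on
opposite sides of $D$.

Two improved estimates follow. The first,
\begin{equation}
  D=D_n+\delta E_n\DMZ+o(\delta\DMZ),
\end{equation}
is exact to first order for every $n\ge1$. It needs no statistics beyond those
that enter $D_n$, since $E_n$ is determined by the geometry. The second needs no
orbit sum. By (\ref{thmc}), the average $(\Lambda D_{n+1}+D_n)/(\Lambda+1)$ has
a leading error coefficient $O(\Lambda_1^{-n})$, which is exponentially smaller
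than that of either of its terms.

Some questions remain. We have bounded the correlation at lag one, which all
these schemes take as input, without finding its leading coefficient. We have
shown that $E_n\ne0$ for $n=1$ and for all large $n$, but have not excluded
cancellations at the values in between. Finally, the limit (\ref{thmb}) is
taken at fixed $n$, and it would be useful to know what happens when the memory
grows like $\ln(1/\delta)$ or faster.

\end{document}
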